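\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}\newcommand{\E}{\mathbb E}\newcommand{\OO}{\mathcal O_K}
\newcommand{\fp}{\mathfrak p}\newcommand{\fr}{\mathfrak r}
\newcommand{\fm}{\mathfrak m}\newcommand{\fd}{\mathfrak d}
\newcommand{\bh}{\mathbf h}\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp Genericity of $k$-Free\\ Integers in Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cellarosi and Vinogradov proved that the $k$-free integers of a number field $K$ are generic for a measure $\Pi$ with pure point spectrum. We make this quantitative. In a ball with $X$ points, the pattern frequencies approach $\Pi$ in total variation on every window with at most $c(\log X)^k$ points, and this order is optimal. For almost all windows we locate the threshold exactly. For balls far above the threshold we find the asymptotics of the $\bar d$-distance to $\Pi$. For fixed windows we obtain the optimal rate of convergence in every field $K\ne\Q$, except for square-free integers in quadratic fields.
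\end{abstract}

\section{Introduction}

A deterministic sequence may imitate a random process so well that no test of bounded length tells them apart. One can then ask how long a successful test has to be. We study this question for the indicator $\mu^{(k)}$ of the $k$-free integers in a number field $K$ of degree $d$, where $k\ge2$. Thus $\mu^{(k)}(a)=1$ if $a\in\OO$ lies in no $k$-th power of a prime ideal, and $\mu^{(k)}(a)=0$ otherwise.

Fix a $\Z$-basis of $\OO$, let $\|\cdot\|$ be the associated $L^1$ norm, and put
\[B_x=\{a\in\OO:\|a\|\le x\},\qquad X=\#B_x.\]
A \emph{window} is a finite nonempty set $W\subset\OO$, and a \emph{ball} is a set $B_r$. Let $\Pi_{x,W}$ be the law of the pattern $(\mu^{(k)}(a+h))_{h\in W}$ when $a$ is uniform in $B_x$.

Extending work of Cellarosi and Sinai \cite{CS}, Cellarosi and Vinogradov \cite[Theorem 1.1]{CV} showed that $\mu^{(k)}$ is generic for an invariant probability measure $\Pi$ on $\{0,1\}^{\OO}$, and that the resulting system is isomorphic to an ergodic rotation. The $\Pi$-probability of seeing only ones on $W$ is
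\begin{equation}\label{cW}
c(W)=\prod_\fp\Big(1-\frac{\#(W\bmod\fp^k)}{N\fp^k}\Big).
\end{equation}
If $\Pi_W$ is the marginal of $\Pi$ on $W$, then genericity says that
\[\Delta_x(W)=\frac12\sum_{P\in\{0,1\}^W}|\Pi_{x,W}(P)-\Pi_W(P)|\]
tends to zero for each fixed $W$. This qualitative theorem has since been extended to $\mathfrak B$-free integers \cite{ADK} and to Erd\H os sieves with light tails \cite{Ar}.

Here we keep the sequence and let the window grow. Write
\[\delta_X=\exp\Big(-\frac{\log X}{8\log\log X}\Big),\qquad
R_*=\zeta_K(k)\left(\frac{\log X}{(k-\frac1k)\,\Gamma(1-\frac1k)}\right)^k.\]

\begin{theorem}[Main Theorem, first version]\label{main}
There are constants $c_0,C_0>0$ such that the following hold as $x\to\infty$.
\begin{itemize}
\item[(i)] Uniformly over all $W\subseteq B_x$ with $\#W\le c_0(\log X)^k$, we have $\Delta_x(W)\ll\delta_X$ and
\begin{equation}\label{corr}
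\frac1X\sum_{a\in B_x}\prod_{h\in W}\mu^{(k)}(a+h)=c(W)\,(1+O(\delta_X)).
\end{equation}
\item[(ii)] If $W$ is a ball with $\#W\ge C_0(\log X)^k$, then $\Delta_x(W)\to1$. Moreover, \eqref{corr} fails for some $W\subseteq B_x$ with $\#W\le C_0(\log X)^k$.
\item[(iii)] Fix $\eps>0$ and let $W$ be a uniformly random $R$-element subset of $B_x$. Then $\Delta_x(W)$ tends in probability to $0$ if $R\le(1-\eps)R_*$, and to $1$ if $R\ge(1+\eps)R_*$.
\end{itemize}
\end{theorem}

To our knowledge this is new even for $K=\Q$ and $k=2$. In that case Tsang \cite{Ts} estimated the sum in \eqref{corr} uniformly for a number of shifts up to a small multiple of $\log x/\log\log x$. The scale $(\log x)^2$ appears, up to factors $\log\log x$, in Konyagin's construction of sets with square-free sums \cite{Ko} and in an example of van Doorn and Tao \cite{DT}. The number of square-free integers in a growing interval is studied in \cite{GMR}. The same threshold problem for sufficiently mixing processes of positive entropy was solved by Marton and Shields \cite{MS} and by Steif \cite{St}; there the threshold is logarithmic in the sample size.

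Above the threshold it is natural to use Ornstein's distance, as in \cite{OW}. Let $\bar d_x(W)$ be the least expected proportion of sites of $W$ at which two patterns differ, over all couplings of $\Pi_{x,W}$ and $\Pi_W$.

\begin{theorem}\label{dbar}
Uniformly over all $W\subseteq B_x$,
\[\bar d_x(W)\le\frac{2k^{k-1}+o(1)}{(k-1)\,\zeta_K(k)\,(\log X)^{k-1}\log\log X}.\]
Equality holds for balls $W\subseteq B_x$ with $\#W/(\log X)^k\to\infty$.
\end{theorem}

The related covering numbers of $\mathcal B$-free shifts in the Besicovitch metric are studied by Kasjan and Keller \cite{KK}.

For a fixed window with $s$ points, the rate given in \cite{CV} is $x^{-\frac{k-1}{k+2sk-1}+\eps}$. We replace it by the optimal one.

\begin{theorem}\label{rate}
Let $d\ge2$ and $(d,k)\neq(2,2)$. Then $\Delta_x(W)\ll_W1/x$ for every window $W$, and $\limsup x\Delta_x(W)>0$ if $0\in W$. For $d=k=2$ we have $\Delta_x(W)\ll_Wx^{-2/3}$.
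\end{theorem}

Part (i) of the Main Theorem comes from a sieve estimate of Brun--Kubilius type \cite{Ku}. That estimate loses a constant factor in the range, and part (iii) needs three further steps. First, we take the points of the window at random in a profinite completion of $\OO$ and compute the probability of a typical pattern. Second, we use a symmetry of this model to reduce a second moment to divisibility conditions on a single difference $a-a'$, for which an upper bound suffices. Third, we replace the profinite points by integers one at a time, in the manner of Lindeberg.

Two natural questions are left open. One is the optimal rate in Theorem \ref{rate} for $d=k=2$. The other is the exact threshold for balls, which we determine only up to a constant factor. We expect the following answer.

\begin{conjecture}
Let $W$ be a ball and let $H$ be the Shannon entropy of $\Pi_W$. Then $\Delta_x(W)\to0$ if $H\le(1-\eps)\log X$, and $\Delta_x(W)\to1$ if $H\ge(1+\eps)\log X$.
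\end{conjecture}

Section \ref{s:ex} explains the constant $R_*$ in an example, and Section \ref{s:back} collects standard facts. Parts (i) and (ii) of the Main Theorem are proved in Section \ref{s:sieve}, and part (iii) in Sections \ref{s:smb} and \ref{s:cut}. Theorems \ref{dbar} and \ref{rate} are proved in Sections \ref{s:dbar} and \ref{s:rate}.

\section{An Example: The Threshold in $\Z[i]$}\label{s:ex}

For square-free Gaussian integers the density is $\rho=6/(\pi^2G)$, where $G$ is Catalan's constant, and
\[R_*=\frac{2\pi G}{27}(\log X)^2\approx0.2132\,(\log X)^2.\]
For ordinary square-free integers the factor $G$ is absent.

Here is an informal account of this value. Take a window of $R$ scattered points, and let $m$ be the number of prime ideals of norm at most $\sqrt{\rho R}$. In a typical pattern, about $\frac12\sqrt\pi\,m$ primes are the sole cause of two or more zeros. Recording the residue class of such a prime takes about $\log R$ units of information. Another $\frac12\sqrt\pi\,m$ primes are the sole cause of exactly one zero. The pattern shows where these zeros are, but not which prime produced which zero, so each costs only $\log(R/m)\sim\frac12\log R$. The total is asymptotic to $\frac32\sqrt{\pi\rho R}$. It reaches $\log X$, the information in a point of $B_x$, when $R=R_*$.

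\section{Background}\label{s:back}

Implied constants may depend on $K$, $k$ and the basis. The letters $\fp,\fr$ denote prime ideals. We put $\rho=1/\zeta_K(k)$ and $q_\fp=N\fp^k$, and $q(S)=\prod_{\fp\in S}q_\fp$ for a finite set $S$ of primes.

\subsection{Counting in Ideals}

Every nonzero element $u$ of an ideal $\fm$ satisfies $\|u\|^d\gg|N(u)|\ge N\fm$. By Minkowski's theorem some nonzero $u\in\fm$ has $\|u\|^d\ll N\fm$. Multiplying it by the basis of $\OO$, we see that $\fm$ has a fundamental domain of diameter $O(N\fm^{1/d})$. Hence, if $\PP_x$ is the uniform measure on $B_x$,
\begin{gather}
\PP_x(a\equiv b\bmod\fm)=\frac{1+O((N\fm/X)^{1/d})}{N\fm}\qquad(N\fm\le X),\label{lat}\\
\#(B_x\cap(b+\fm))\ll\frac X{N\fm}+1,\qquad\#(B_x\cap\fm\smallsetminus\{0\})\ll\frac X{N\fm}.\label{lat2}
\end{gather}
The prime ideal theorem (see \cite{Na}) gives
\[\sum_{N\fp\le t}1\sim\frac t{\log t},\qquad\sum_{N\fp\le t}\log q_\fp\sim kt,\qquad
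\tau(t):=\sum_{N\fp>t}\frac1{q_\fp}\sim\frac{t^{1-k}}{(k-1)\log t}.\]

\begin{lemma}\label{easy}
Let $W$ be a ball, let $\fm$ be $\OO$ or $\fp^k$, and let $n=\#W/N\fm\to\infty$. From the points of $W$ in a given class modulo $\fm$, delete one class modulo $\fr^k$ for each $\fr\nmid\fm$ with $N\fr\le n$. Uniformly in all choices, $(1+o(1))\,n\prod_{\fr\nmid\fm}(1-1/q_\fr)$ points remain.
\end{lemma}

\begin{proof}
Treat the primes with $N\fr\le t$, for fixed $t$, by \eqref{lat}. By \eqref{lat2} the others delete $O(n\tau(t)+n/\log n)$ points. Now let $t\to\infty$.
\end{proof}

\subsection{The Rotation}

Let $\G=\prod_\fp\OO/\fp^k$, with Haar probability measure $\PP$, and embed $\OO$ diagonally. For $g\in\G$ put $S(g)=\{\fp:g_\fp=0\}$, which is almost surely finite. Let $\varphi(g)$ be the indicator of $S(g)=\emptyset$. Then $\varphi=\mu^{(k)}$ on $\OO$, and by \eqref{cW} the measure $\Pi$ is the law of $(\varphi(g+h))_{h\in\OO}$ under $\PP$.

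Let $\varphi_t(g)$ be the indicator that $S(g)$ has no prime of norm at most $t$. By \eqref{lat2},
\begin{equation}\label{tail}
\PP(\varphi\ne\varphi_t)\le\tau(t),\qquad
\PP_x\big(\varphi(a+h)\ne\varphi_t(a+h)\big)\ll\tau(t)+\frac1X\quad(h\in B_x).
\end{equation}
For $t=X^{1/(4k)}$ both bounds are $O(X^{-1/8})$.

\section{Patterns in Growing Windows}\label{s:sieve}

\begin{lemma}\label{sieve}
There is $c_1>0$ with the following property. Let $N\fm\le X^{1/4}$, and let $\PP'$ be $\PP_x$ conditioned on a class modulo $\fm$. For each $\fp\nmid\fm$ with $q_\fp\le X^{1/4}$, let $A_\fp\subseteq\OO/\fp^k$ have at most $R=c_1(\log X)^k$ elements. Let $H(g)$ be the set of pairs $(\fp,g_\fp)$, over these primes, with $g_\fp\in A_\fp$. Then the laws of $H$ under $\PP'$ and $\PP$ differ by $O(\delta_X^2)$ in total variation.
\end{lemma}

\begin{proof}
For a possible value $J$ of $H$, let $q(J)$ be the product of $q_\fp$ over the primes occurring in it, so that $\PP(J\subseteq H)=1/q(J)$. Call $J$ \emph{small} if $q(J)\le X^{1/2}$, and \emph{intermediate} if $X^{1/2}<q(J)\le X^{3/4}$. For small $I$,
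\begin{equation}\label{brun}
\Big|\mathbf 1_{H=I}-\sum_{\substack{I\subseteq J\subseteq H\\J\text{ small}}}(-1)^{\#(J\smallsetminus I)}\Big|\le\#\{J\text{ intermediate}:I\subseteq J\subseteq H\}.
\end{equation}
This is clear unless $I\subsetneq H$. In that case fix $e\in H\smallsetminus I$ and pair each $J\not\ni e$ with $J\cup\{e\}$. A small $J$ is left uncancelled only if its partner is intermediate.

We now use Rankin's trick with $\sigma=1/\log\log X$. By \eqref{lat}, the bound $O(X^{-\sigma/2}q(J)^{\sigma-1})$ holds for $|\PP'(J\subseteq H)-\PP(J\subseteq H)|$ when $J$ is small, and for both probabilities when $J$ is intermediate. Summing \eqref{brun} over $I$ gives
\[\sum_{I\text{ small}}|\PP'(H=I)-\PP(H=I)|\ll X^{-\sigma/2}\sum_J2^{\#J}q(J)^{\sigma-1}\le X^{-\sigma/2}\prod_\fp(1+2Rq_\fp^{\sigma-1}).\]
The last expression also bounds $\PP(H\text{ is not small})$. Up to a constant it therefore bounds the total variation distance.

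Put $s=k(1-\sigma)$ and $V=(2R)^{1/s}\sim e(2c_1)^{1/k}\log X$. The logarithm of the product is $\sum_\fp\log(1+(V/N\fp)^s)\ll V/\log V$. For small $c_1$ this is at most $\frac14\sigma\log X$, and $X^{-\sigma/4}=\delta_X^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $c_0\le c_1$, $R=c_0(\log X)^k$, $t=X^{1/(4k)}$ and $A_\fp=-W\bmod\fp^k$. For $\fm=\OO$, the set $H(g)$ determines $(\varphi_t(g+h))_{h\in W}$. So $\Delta_x(W)\ll\delta_X^2+RX^{-1/8}$ by Lemma \ref{sieve} and \eqref{tail}.

If $c(W)=0$, then $W$ covers all classes modulo some $\fp^k$, and both sides of \eqref{corr} vanish. Otherwise let $\fm=\prod_{q_\fp\le2R}\fp^k$. For small $c_0$ we have $N\fm\le X^{1/20}$ and
\[\beta:=\prod_{2R<q_\fp\le X^{1/4}}\Big(1-\frac{\#A_\fp}{q_\fp}\Big)\ge\exp\big(-2R\,\tau((2R)^{1/k})\big)\ge\delta_X.\]
Let $n\ge1$ be the number of classes modulo $\fm$ that avoid $A_\fp$ for all $\fp\mid\fm$. Applying Lemma \ref{sieve} in each of them shows that the $\PP_x$-mean of $\prod_{h\in W}\varphi_t(a+h)$ is $(1+O(\delta_X))\,n\beta/N\fm$. The $\PP$-mean is exactly $n\beta/N\fm\ge X^{-1/20}\delta_X$. Removing the truncation changes both means by $O(RX^{-1/8})$, which is negligible.
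\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $W$ be a ball with $R$ points. Choose $t\asymp R^{1/k}$ so that the points of $W$ are distinct modulo $\fp^k$ whenever $N\fp>t$. Condition $\PP$ on the coordinates with $N\fp\le t$. By Lemma \ref{easy}, the set $F=\{h\in W:\varphi_t(g+h)=1\}$ has $\gg R$ points.

Let $Z=\{h\in F:\varphi(g+h)=0\}$. Its expected size is $\asymp R\tau(t)\asymp R^{1/k}/\log R$. The events $h\in Z$ are pairwise negatively correlated, because $1-2/q_\fp\le(1-1/q_\fp)^2$. By Chebyshev's inequality, $\#Z\gg R^{1/k}/\log R$ with probability $1-o(1)$. Different points of $Z$ require different primes, so any given value $Z_0$ has probability at most $\tau(t)^{\#Z_0}\le R^{-\#Z_0/2}$. Consequently the support of $\Pi_{x,W}$, which has at most $X$ elements, has $\Pi_W$-measure at most $o(1)+X\exp(-cR^{1/k})$ for some $c>0$. This proves the first assertion.

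For the second, let $z=(2/k)\log X$, so that $\prod_{N\fp\le z}q_\fp=X^{2+o(1)}$. Split these primes into $O(1)$ blocks $S$ with $q(S)\le X^{1/20}$. For each block choose at most $z^k$ classes modulo $\prod_{\fp\in S}\fp^k$, with all components nonzero, which together cover every nonzero class modulo each $\fp^k$. Each chosen class contains a $k$-free element of $B_x$, by Lemma \ref{sieve} with $A_\fp=\{0\}$ and by \eqref{tail}. Form $W$ by taking one from each class. Then $\#W\ll(\log X)^k$ and $0<c(W)\le X^{-2+o(1)}$, whereas $a=0$ contributes $1/X$ to the left side of \eqref{corr}.
\end{proof}

\section{The Probability of a Typical Pattern}\label{s:smb}

For $\bh=(h_1,\dots,h_R)\in\G^R$ put
\[\Phi_\bh(g)=(\varphi(g+h_i))_{i\le R},\qquad p(\bh)=\PP\{g:\Phi_\bh(g)=\Phi_\bh(0)\}.\]
The pattern $\Phi_\bh(g)$ then has probability $p(\bh+g)$. Let $\gamma=\Gamma(1-\frac1k)$ and $\kappa=(k-\frac1k)\gamma\rho^{1/k}$, so that $\kappa R_*^{1/k}=\log X$.

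\begin{prop}\label{smb}
If $\bh$ is Haar distributed in $\G^R$, then $-R^{-1/k}\log p(\bh)\to\kappa$ in probability as $R\to\infty$.
\end{prop}

\begin{proof}
Put $M=(\rho R)^{1/k}$ and $m=M/\log M$. Let $v_\fp$ be the number of $i$ with $S(h_i)=\{\fp\}$. Let $n_1$ and $n_2$ count the primes with $v_\fp=1$ and $v_\fp\ge2$ respectively.

The variable $v_\fp$ is binomial with parameters $R$ and $\rho/(q_\fp-1)$. For $N\fp\sim uM$ it is asymptotically Poisson with mean $u^{-k}$. Primes of norm outside $[\eps M,M/\eps]$ contribute $O(\eps m)$ to $\E(n_1+n_2)$. Hence
\[\E n_1\sim m\int_0^\infty u^{-k}e^{-u^{-k}}du=\frac{\gamma m}k,\qquad
\E(n_1+n_2)\sim m\int_0^\infty(1-e^{-u^{-k}})\,du=\gamma m.\]
Resampling $h_i$ changes $n_j$ by at most $2$. It does so only if, before or after resampling, $S(h_i)=\{\fp\}$ with $v_\fp\le2$. The Efron--Stein inequality thus gives $\operatorname{Var}n_j\ll\E(n_1+2n_2)\ll m$. So, in probability,
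\begin{equation}\label{lln}
n_1\sim\frac{\gamma m}k,\quad n_2\sim\Big(1-\frac1k\Big)\gamma m,\quad
\Big(n_2+\Big(1-\frac1k\Big)n_1\Big)\log R\sim\kappa R^{1/k}.
\end{equation}

\emph{Upper bound for $p$.} Condition on all the sets $S(h_i)$. The remaining coordinates of the $h_i$ are then independent and uniform among the nonzero classes. We may assume that \eqref{lln} holds and that the number $R_0$ of $i$ with $S(h_i)=\emptyset$ is $\sim\rho R$.

Fix $g$ with $S(g)=S$, and let $T=\sum_{\fp\notin S}(q_\fp-1)^{-1}$. If $S(h_i)=\emptyset$, then $\varphi(g+h_i)=1$ with probability at most $e^{-T}$. If $S(h_i)=\{\fp\}$ with $\fp\notin S$, then $\varphi(g+h_i)=0$ with probability at most $T$. We use $j=\sum_{\fp\notin S}\min(v_\fp,2)$ indices of the second kind. The probability that $\Phi_\bh(g)=\Phi_\bh(0)$ is then at most
\[T^je^{-R_0T}\le(j/R_0)^j\le\theta^j,\qquad\text{where }\theta=\frac{n_1+2n_2}{R_0}=R^{1/k-1+o(1)}.\]
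Since $\PP(S(g)=S)\le1/q(S)$, the conditional mean of $p(\bh)$ is at most
\[\prod_\fp\big(q_\fp^{-1}+\theta^{\min(v_\fp,2)}\big).\]
The factors with $v_\fp=0$ have bounded product. All other factors are at most $1$, and only $o(m)$ of them have $N\fp\le M/\log M$. Each remaining factor is at most $R^{1/k-1+o(1)}$ if $v_\fp=1$. It is at most $R^{-1+o(1)}$ if $v_\fp\ge2$, because $2(1-1/k)\ge1$. By \eqref{lln} and Markov's inequality, $p(\bh)\le\exp(-(\kappa-o(1))R^{1/k})$ with probability $1-o(1)$.

\emph{Lower bound for $p$.} Let $g$ be Haar distributed and independent of $\bh$, and define $v_\fp,n_1,n_2$ using $\bh+g$. Put $L=\sqrt{\log R}$. Let $S$ consist of the primes with $N\fp\le M/L$, together with those with $N\fp\le ML$ and $v_\fp\ge2$. Let $Z$ be the set of $i$ for which $S(g+h_i)$ is nonempty and disjoint from $S$. Given $\bh$, the data $S$, $(g_\fp)_{\fp\in S}$ and $Z$ determine $\Phi_\bh(g)$.

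We have $\#S\le n_2+o(m)$. For all but at most $n_1$ indices $i\in Z$, the set $S(g+h_i)$ contains either a prime of norm above $ML$ or two primes of norm above $M/L$. The expected number of such indices is at most $R\tau(ML)+R\tau(M/L)^2=o(m)$. So with probability $1-o(1)$,
\[\#S\le\big((1-\tfrac1k)\gamma+o(1)\big)m,\qquad\#Z\le j_0=\big(\tfrac\gamma k+o(1)\big)m.\]
The number of data satisfying these bounds is at most
\[2^{O(mL)}\cdot R^{((1-1/k)\gamma+o(1))m}\cdot(eR/j_0)^{j_0}=\exp\big((\kappa+o(1))R^{1/k}\big).\]
Among the patterns they describe, those of probability below $\exp(-(\kappa+\eps)R^{1/k})$ have total mass $o(1)$. Since $\bh+g$ is Haar distributed, this finishes the proof.
\end{proof}

\section{The Threshold for Typical Windows}\label{s:cut}

We prove part (iii) in a form that allows the window to be drawn from a much smaller ball.

\begin{theorem}[Main Theorem (iii), second version]\label{main2}
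Fix $\eps,\lambda>0$. Let $x^\eps\le y\le x$ and $R\sim\lambda R_*$, and let $W$ be a uniformly random $R$-element subset of $B_y$. Then $\E\Delta_x(W)$ tends to $0$ if $\lambda<1$, and to $1$ if $\lambda>1$.
\end{theorem}

This implies Theorem \ref{main}(iii), since $\Delta_x(W)$ increases with $W$. For $\bh\in\G^R$, let $\Delta_x(\bh)$ be the total variation distance between the laws of $\Phi_\bh$ under $\PP_x$ and $\PP$.

\begin{prop}\label{haar}
The conclusion of Theorem \ref{main2} holds for $\E\Delta_x(\bh)$ when $\bh$ is Haar distributed in $\G^R$.
\end{prop}

\begin{proof}
By Proposition \ref{smb}, a typical pattern has probability $X^{-\lambda^{1/k}+o(1)}$. At most $X$ patterns occur under $\PP_x$, and this settles the case $\lambda>1$.

For $\lambda<1$, fix $\delta>0$ with $\lambda^{1/k}<1-3\delta$. Call a pattern \emph{heavy} if its $\PP$-probability is at least $X^{3\delta-1}$. The probability $\omega$ that $\Phi_\bh(0)$ is heavy tends to $1$. Define
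\[\mathcal K(g)=\E\,\frac{\mathbf 1\{\Phi_\bh(g)=\Phi_\bh(0),\ \Phi_\bh(0)\text{ heavy}\}}{p(\bh)}.\]
Then $\int\mathcal K\,d\PP=\omega$ and $\mathcal K(0)\le X^{1-3\delta}$.

The key point is that $\mathcal K(g)$ depends only on $S(g)$. Indeed, let $\pi$ act on each coordinate of $\G$ by a permutation fixing $0$. It preserves $\PP$, and $\varphi(\pi g-\pi(-h))=\varphi(g+h)$. The substitution $h_i\mapsto-\pi(-h_i)$ therefore gives $\mathcal K(\pi g)=\mathcal K(g)$. We may thus put $w(S)=\mathcal K(S)\,\PP(S(g)=S)$ for finite $S$, and $\sum_Sw(S)=\omega$.

By the pigeonhole principle there is a radius $r$ such that $Y=\#B_r$ lies in $[X^{1-2\delta},X^{1-\delta}]$ and
\begin{equation}\label{pigeon}
\sum_{Y/\log X<q(S)\le Y\log X}w(S)=o(1).
\end{equation}
Let $a,a'$ be independent and uniform in $B_r$, and let $f(S)$ be the probability that $a\ne a'$ and $S(a-a')=S$. We have $f(S)=0$ if $q(S)>Y\log X$. For every $S$, \eqref{lat2} gives $f(S)\ll1/q(S)\ll\PP(S(g)=S)$. If $q(S)\le Y/\log X$, then for fixed $t$ we obtain from \eqref{lat} that
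\[f(S)\le\frac{1+o(1)}{q(S)}\prod_{N\fp\le t,\ \fp\notin S}\Big(1-\frac1{q_\fp}\Big)\le\big(1+O(\tau(t))+o(1)\big)\PP(S(g)=S),\]
uniformly in $S$. Using \eqref{pigeon} and letting $t\to\infty$, we get
\[\E\,\mathcal K(a-a')=\frac{\mathcal K(0)}Y+\sum_Sf(S)\mathcal K(S)\le1+o(1).\]

Let $\alpha,\beta$ be the laws of $\Phi_\bh$ under $\PP_r$ and $\PP$. Since the law of $\bh$ is translation invariant, both give the heavy patterns expected mass $\omega$, and
\[\E\sum_{P\text{ heavy}}\frac{(\alpha(P)-\beta(P))^2}{\beta(P)}=\E\,\mathcal K(a-a')-\omega=o(1).\]
By Cauchy--Schwarz, $\E\Delta_r(\bh)\to0$. Finally, $\PP_x$ is within $O(r/x)$ of $\PP_x*\PP_r$ in total variation. So $\Delta_x(\bh)\le O(r/x)+X^{-1}\sum_{b\in B_x}\Delta_r(\bh+b)$, and the mean of this tends to $0$.
\end{proof}

To pass to integer windows we need to replace a single point at a cost of $o(1/R)$.

\begin{lemma}\label{swap}
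Let $Y=\#B_y$ and $t=Y^{1/(4k)}$, and let $f$ be $\varphi_t$ or $1-\varphi_t$. Let $\alpha,\beta$ be positive measures on $\G$ whose sum is a probability measure. Put
\[u(h)=\int f(g+h)\,d\alpha(g),\qquad v(h)=\int f(g+h)\,d\beta(g).\]
Then the means of $uv/(u+v)$ under $\PP_y$ and $\PP$ differ by $O((\log Y)^{-k-1/2})$. Here $0/0=0$.
\end{lemma}

\begin{proof}
Let $s=u+v\in[0,1]$. The function $uv(1-s)^j$ is the integral of
\[f(g_1+h)f(g_2+h)\prod_{l=3}^{j+2}(1-f(g_l+h))\]
against $\alpha\otimes\beta\otimes(\alpha+\beta)^{\otimes j}$. Apply Lemma \ref{sieve} to the variable $h$, with $A_\fp=\{-(g_l)_\fp:l\le j+2\}$. It shows that the two means of $uv(1-s)^j$ differ by $O(\delta_Y)$ when $j+2\le c_1(\log Y)^k$.

Let $L=\lfloor\sqrt{\log Y}\rfloor$ and $n=\lfloor c_1(\log Y)^k/(2L)\rfloor$. With $T_L$ the Chebyshev polynomial, put
\[Q(z)=\frac{z(1-T_L(z))}{L^2(1-z)}=\sum_{l=1}^Lb_lz^l.\]
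Then $Q(1)=1$ and $\sum|b_l|\le e^{O(L)}$. Also $0\le Q(z)\log(1/z)\le2/L^2$ on $(0,1)$, since $z\log(1/z)\le1-z$. Taking $z=(1-s)^n$ gives the identity
\[\frac{uv}s=\frac{uv}s\,Q(z)+\sum_{l=1}^Lb_l\sum_{j=0}^{nl-1}uv(1-s)^j.\]
Since $uv/s\le s\le n^{-1}\log(1/z)$, the first term lies in $[0,2/(nL^2)]$. The two means of the second term differ by at most $nLe^{O(L)}\delta_Y$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We may take the points of $W$ independent and uniform in $B_y$, as they are then distinct with probability $1-o(1)$. In this model and in the Haar model, replacing $\varphi$ by the function $\varphi_t$ of Lemma \ref{swap} changes $\E\Delta_x$ by $O(RY^{-1/8})$, by \eqref{tail}.

For probability vectors $\alpha,\beta$ at total variation distance $\Delta$, put $\mathcal A=\sum_P\frac{2\alpha(P)\beta(P)}{\alpha(P)+\beta(P)}$. Then
\begin{equation}\label{aff}
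\Delta^2\le1-\mathcal A=\frac12\sum_P\frac{(\alpha(P)-\beta(P))^2}{\alpha(P)+\beta(P)}\le\Delta.
\end{equation}
Let $\mathcal A(\bh)$ be this quantity for the laws of $(\varphi_t(g+h_i))_{i\le R}$ under $\PP_x$ and $\PP$.

Fix all the points but one, which we call $h$. The patterns at the fixed points partition $\G$ into cells $C$, and the masses $m_C=\PP_x(C)+\PP(C)$ sum to $2$. Each cell with $m_C>0$ contributes to $\mathcal A(\bh)$ two terms $2m_C\,uv/(u+v)$, one for each choice of $f$ in Lemma \ref{swap}. The measures in the lemma are the restrictions of $\PP_x/m_C$ and $\PP/m_C$ to $C$. So changing the law of $h$ from $\PP$ to $\PP_y$ changes $\E\mathcal A$ by $O((\log Y)^{-k-1/2})$. After $R\ll_\eps(\log Y)^k$ such steps the total change is $o(1)$. The theorem now follows from \eqref{aff} and Proposition \ref{haar}.
\end{proof}

\section{Windows Above the Threshold}\label{s:dbar}

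\begin{proof}[Proof of Theorem \ref{dbar}]
Let $z=(\log X)/k$, so that the claimed value is $(2\rho+o(1))\tau(z)$. Every coupling of the patterns lifts to a coupling of $a\sim\PP_x$ and $g\sim\PP$. Put $R=\#W$ and
\[\mathcal D=\#\{h\in W:\varphi(a+h)=1,\ \varphi(g+h)=0\}.\]
By Theorem \ref{main}(i), the means of $\varphi(a+h)$ and $\varphi(g+h)$ differ by $O(\delta_X)$. The expected number of disagreements is therefore $2\E\mathcal D+O(R\delta_X)$.

\emph{Upper bound.} Fix $\eps>0$. Let $g'$ agree with $a$ at the primes with $N\fp\le(1-\eps)z$, and have independent uniform coordinates elsewhere. By \eqref{lat} we can couple it with a Haar distributed $g$ so that $g\neq g'$ with probability $O(X^{-\eps/(2d)})$. Then $\E\mathcal D\le(\rho+o(1))R\,\tau((1-\eps)z)$. Let $\eps\to0$.

\emph{Lower bound.} Let $W$ be a ball with $R/z^k\to\infty$. Take an optimal coupling, so that $\E\mathcal D\ll R\tau(z)$. Fix a small $\eps>0$, and define $\mathcal D'$ like $\mathcal D$ but with $\varphi_{z/\eps}(a+h)$ in place of $\varphi(a+h)$. By \eqref{tail}, $0\le\E(\mathcal D'-\mathcal D)\ll\eps R\tau(z)$. Put
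\[t=z^{1/(4k)},\qquad I=\{\fp:\eps z<N\fp\le z/\eps\},\qquad S=\{\fp\in I:a_\fp=g_\fp\}.\]
We claim that each of the following holds with probability $1-o(1)$.
\begin{itemize}
\item[(a)] We have $a_\fp=g_\fp$ whenever $N\fp\le t$.
\item[(b)] We have $\sum_{\fp\in I\smallsetminus S}1/q_\fp\ge\tau((1+3\eps)z)-\tau(z/\eps)$.
\item[(c)] For every $\fp\in I$, every class modulo $\fp^k$ contains only $o(R/q_\fp)$ points $h\in W$ such that $a+h\in\fr^k$ for some $\fr\ne\fp$ with $t<N\fr\le z/\eps$.
\end{itemize}

If (a) fails at $\fp$, then Lemma \ref{easy} for the class $-g_\fp$ gives $\mathcal D'\gg Rz^{-1/4}$. By Markov's inequality this has probability $O(z^{1/4}\tau(z))=o(1)$.

A union bound over $B_x$ and over the subsets of $I$ shows that $q(S)>X^{1+\eps}$ has probability at most $2^{\#I}X^{-\eps}=o(1)$. Otherwise $\#S\le(1+\eps+o(1))z/\log z$. This is less than the number of primes in $I$ of norm at most $(1+3\eps)z$, and (b) follows.

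For (c), fix a class and put $n=R/q_\fp$, which tends to infinity. The primes $\fr$ with $N\fr\le n$ account for $O(n\tau(t)+n/\log n)$ points. Each larger prime accounts for at most one point. For fixed $j$, the expected number of $j$-tuples of distinct larger primes that each account for a point is, by \eqref{lat},
\[\ll_j\big(n\,\tau(\max(n,t))\big)^j\ll_j(n/t)^{j/2}.\]
So there are more than $\sqrt n$ such primes with probability $O_j(t^{-j/2})$. There are $z^{O(1)}$ classes in all, and (c) follows on taking $j$ large.

For $\fp\in I$, let $V_\fp=\{h\in W:S(g+h)=\{\fp\}\}$. These sets are disjoint. We have $\E\#V_\fp\ge(\rho-o(1))R/q_\fp$, while $\#V_\fp\le(\rho+o(1))R/q_\fp$ always, by Lemma \ref{easy}. Hence $\E|\#V_\fp-\rho R/q_\fp|=o(R/q_\fp)$. If (a) and (c) hold and $\fp\in I\smallsetminus S$, then all but $o(R/q_\fp)$ points of $V_\fp$ are counted by $\mathcal D'$. With (b) this gives
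\[\E\mathcal D'\ge\rho R\big(\tau((1+3\eps)z)-\tau(z/\eps)\big)-o(R\tau(\eps z)).\]
Thus $\E\mathcal D\ge(\rho-O(\eps)-o(1))R\tau(z)$, and we let $\eps\to0$.
\end{proof}

\section{The Rate for a Fixed Window}\label{s:rate}

In this section implied constants may depend on the window and on $\eps$. Put $Z=X^{2/(2k+1)}$, so that $XZ^{1-k}=Z^{3/2}$. This is smaller than $X^{2/(k+1)}$ by a power of $X$.

Mirsky's exponent $2/(k+1)$ \cite{Mi} just fails to suffice when $(d,k)$ is $(2,3)$ or $(3,2)$, so we need a small saving. Following Heath-Brown \cite{HB} and Reuss \cite{Re}, we obtain it by counting points near the curve $t=s^k$.

\begin{lemma}\label{pairs}
Let $h_1\ne h_2$, and let $D\ge E\ge1$ with $DE\gg Z$. Let $\mathcal N$ be the number of $a\in B_x$ such that $0\ne a+h_i\in\fd_i^k$, $i=1,2$, for some coprime ideals with $D\le N\fd_1<2D$ and $E\le N\fd_2<2E$. Then $\mathcal N\ll X^{2/(k+1)-\delta}$ for some $\delta>0$ independent of $x,D,E$.
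\end{lemma}

\begin{proof}
By \eqref{lat2},
\begin{equation}\label{b1}\mathcal N\ll Z^{3/2}+DE.\end{equation}
For each $a$ choose nonzero $u\in\fd_1$ and $v\in\fd_2$ with $\|u\|^d\ll D$ and $\|v\|^d\ll E$. All their conjugates then have size $\asymp D^{1/d}$ and $\asymp E^{1/d}$ respectively, and the ideals $u\fd_1^{-1}$, $v\fd_2^{-1}$ have bounded norm. So for a fixed positive integer $C$ we have $C(a+h_1)=\alpha u^k$ and $C(a+h_2)=\beta v^k$ with $\alpha,\beta\in\OO$, and
\begin{equation}\label{dio}\alpha u^k-\beta v^k=h:=C(h_1-h_2)\ne0.\end{equation}
There are $O(XE/D^k)$ pairs $(\alpha,v)$. For each of them, the congruence $\alpha u^k\equiv h\bmod v^k$ has $O(1)$ solutions modulo each prime power, by Hensel's lemma. It thus has $O(X^\eps)$ solutions in all, and each gives $O(1+D/E^k)$ values of $u$. Therefore
\begin{equation}\label{b2}\mathcal N\ll X^\eps(XE/D^k+Z^{3/2}).\end{equation}

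Put $T=x^{1/(k+1)}$. If the lemma is false, then $\mathcal N\ge T^{2d-o(1)}$ along some sequence $x\to\infty$. By \eqref{b1} and \eqref{b2}, both $D$ and $E$ are then $T^{d+o(1)}$. The proof of \eqref{b2} shows that the solutions in which $\alpha$ has a conjugate smaller than $T^{1-\eps}$ number at most $T^{2d-\eps+o(1)}$. We may therefore assume that all conjugates of $\alpha,\beta,u,v$ have size $T^{1+o(1)}$.

Write $\xi\preceq U$ if all conjugates of $\xi$ have modulus at most $UT^{o(1)}$. We use the divisor bound in the following form: in a field of bounded degree, a nonzero integer $\xi\preceq T^{O(1)}$ has at most $T^{o(1)}$ divisors $\preceq T^{O(1)}$, uniformly in the field. Indeed, it has at most $T^{o(1)}$ ideal divisors. Each of these has at most $(\log T)^{O(1)}$ generators of this size, since the logarithms of units of bounded degree are uniformly discrete.

Put $s=v/u$ and $t=\alpha/\beta$. Then $t-s^k=h/(\beta u^k)\preceq T^{-3}$. As the ideal $(u,v)$ divides $h$, the value of $s$ leaves $O(1)$ choices for the ideal $(u)$, and so $T^{o(1)}$ choices for $u,v$. Two solutions with the same $u,v$ have $v^k\mid h^k(\alpha-\alpha')$, which forces $\alpha=\alpha'$ by size. Hence we may also assume that the values of $s$ are distinct.

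Let $\vartheta=1/(d+5)$. Cover these values by $T^{2d-d\vartheta+o(1)}$ cubes of side $T^{\vartheta-2}$ in $K\otimes\mathbb R$. For two solutions in one cube, $s_{ij}=u_iu_j(s_i-s_j)$ is a nonzero integer $\preceq T^\vartheta$. So $1/s_{ij}\preceq T^{d\vartheta}$, and
\[\frac{t_i-t_j}{s_i-s_j}-ks_1^{k-1}\preceq T^{d\vartheta-1},\]
where $s_1$ is any value in the cube. Thus $t_{ij}=\beta_i\beta_j(t_i-t_j)$ is also a nonzero integer $\preceq T^\vartheta$. For four solutions in the cube we get
\[\frac{t_{12}t_{34}s_{13}s_{24}}{t_{13}t_{24}s_{12}s_{34}}-1\preceq T^{d\vartheta-1}.\]
The numerator minus the denominator is an integer $\preceq T^{(d+4)\vartheta-1}$, so it vanishes. In other words, the $s_i$ and the $t_i$ have the same cross-ratio.

Consider a cube with at least three solutions. They all lie on the graph of one M\"obius transformation. So there are linear forms $\ell_1,\ell_2$, with integral coefficients $\preceq T^{O(1)}$ and determinant $e\ne0$, such that each solution has $\ell_1(u,v)=\lambda\alpha$ and $\ell_2(u,v)=\lambda\beta$ for some $\lambda\in K^\times$. By \eqref{dio},
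\[F(u,v):=u^k\ell_1(u,v)-v^k\ell_2(u,v)=\lambda h.\]
This integer divides $h\ell_1(u,v)$ and $h\ell_2(u,v)$, hence $heu$ and $hev$, hence $h^2e$.

Suppose that $F$ has two non-proportional linear factors. Clear denominators and apply the divisor bound in the splitting field of $F$. Each factor takes at most $T^{o(1)}$ values, so the cube contains at most $T^{o(1)}$ solutions.

Otherwise $F$ is a multiple of a power of a linear form. This form involves both variables, since $\ell_1,\ell_2\ne0$. As $F$ has at most four terms, we get $k=2$ and $F=\nu(ru-v)^3$ with $\nu,r\in K^\times$. Then $w=ru-v$ takes at most $T^{o(1)}$ values in the cube. Comparing coefficients gives $\ell_2=-\nu(3ru-v)$, so $\beta w^3=-h(3w+2v)$. It follows that $w$, $1/w$ and $r$ are all $\preceq1$.

If two solutions share a value of $w$, then $s_{ij}=w(u_i-u_j)$. Hence $u'=u_j-u_i\neq0$ and $v'=v_j-v_i=ru'$ are $\preceq T^\vartheta$. Since $s_{ij}=v_iu'-u_iv'$, the numbers $u_i,u',v',s_{ij}$ determine $v_i$. There are thus at most $T^{d+3d\vartheta+o(1)}$ such solutions in all the cubes together.

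Altogether $\mathcal N\le T^{2d-d\vartheta+o(1)}+T^{d+3d\vartheta+o(1)}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
\emph{Upper bound.} By inclusion--exclusion it suffices to estimate the sum in \eqref{corr} for a fixed $W=\{h_1,\dots,h_R\}$. Say that a square-free ideal $\fd$ \emph{hits} $a$ if for each $\fp\mid\fd$ some $a+h_i$ lies in $\fp^k$. This describes $O(N\fd^\eps)$ classes modulo $\fd^k$. For $a\notin-W$, the product $\prod_i\mu^{(k)}(a+h_i)$ is the sum of $\mu(\fd)$ over the $O(X^\eps)$ ideals that hit $a$. By \eqref{lat}, the terms with $N\fd\le Z$ contribute
\[c(W)X+O(X^\eps Z^{3/2})+O\Big(x^{d-1}\sum_{N\fd\le Z}N\fd^{\,\eps-k(1-1/d)}\Big).\]
The last sum is bounded unless $d=k=2$, when it is $O(X^\eps)$.

The other terms contribute $O(X^\eps)$ for each $a\notin-W$ that is hit by an ideal of norm above $Z$. Factor this ideal as $\prod\fd_i$ with $a+h_i\in\fd_i^k$. Choose a minimal set $J$ of indices with $U=\prod_{i\in J}N\fd_i>Z$.
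\begin{itemize}
\item If $\#J=1$, then \eqref{lat2} gives $O(XZ^{1-k})=O(Z^{3/2})$ values of $a$.
\item If $\#J\ge3$, then minimality gives $U^{\#J-1}\le Z^{\#J}$, so $U\le Z^{3/2}$. By \eqref{lat2} there are $O(X^\eps Z^{3/2})$ values of $a$.
\item If $\#J=2$, we apply Lemma \ref{pairs} in $O((\log X)^2)$ dyadic ranges.
\end{itemize}
Together these terms contribute $O(X^{2/(k+1)})$. Now $2/(k+1)\le1-1/d$ unless $d=k=2$, so the total error is $O(x^{d-1})$. In the exceptional case it is $O(x^{4/3})$.

\emph{Lower bound.} Suppose that $\Delta_x(\{0\})=o(1/x)$. Then the proportion of $k$-free integers on the sphere $\|a\|=n$ tends to $\rho$. This sphere has $2^d$ congruent faces, lying in hyperplanes $\ell(a)=n$. Each $\ell$ has the form $\operatorname{Tr}(\xi_\ell\,\cdot)$ with $\xi_\ell\in K^\times$. Fix a prime $p$ that splits completely in $K$ and is coprime to every $\xi_\ell$, and put $Q=p^k$. Modulo $Q$, each $\ell$ is a linear form with unit coefficients in the $d$ coordinates $a_\fp$, $\fp\mid p$. By orthogonality of characters, the proportion of solutions of $\ell(a)\equiv j\bmod Q$ with all these coordinates nonzero is
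\[\pi_j=(1-1/Q)^d+(-1/Q)^d(Q\,\mathbf 1_{j=0}-1),\qquad j\in\{0,1\}.\]

Let $n\to\infty$ with $n\equiv j\bmod Q$, and with $n\to0$ in $\Z_l$ for every prime $l\ne p$. The points of a face become equidistributed among the solutions of $\ell(a)\equiv n$ modulo any fixed integer. The points of $\fp^k$, including $0$, are $\gg q_\fp^{1/d}$ apart, so the sphere contains $O(n^{d-1}q_\fp^{-(1-1/d)})$ of them. This bound is summable over $\fp$. The proportion of $k$-free points on each face therefore tends to a product of local densities. On the whole sphere it tends to $A\pi_j$, where $A$ does not depend on $j$. So $A\pi_0=A\pi_1=\rho>0$, which is impossible because $\pi_0\ne\pi_1$.
\end{proof}

\end{document}
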